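\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dueto}[1]{\textup{\textbf{(#1) }}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Locally Kneser graphs]{Locally Kneser graphs at and below Hall's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C75, 05C12, 05C25, 05D05}
\keywords{Local recognition of graphs, Kneser graphs, diameter bounds}

\begin{abstract}
We answer a question of Brouwer by showing that every connected graph which is locally the Kneser graph $K(3d,d)$ is finite, of diameter $O(d\log d)$. For $n\geqslant 2d+3$ we also determine all connected locally $K(n,d)$ graphs with regular $\mu$-graphs.
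\end{abstract}

\maketitle

\section{Introduction}

The Kneser graph $K(n,d)$ has the $d$-subsets of an $n$-set as its vertices, with disjoint subsets adjacent. The neighbors of any vertex of $K(n+d,d)$ induce a copy of $K(n,d)$. Hall \cite{hall87} proved that for $n\geqslant 3d+1$ no other connected graph has this property. For $d=2$ the values $n=5$ and $n=6$ are settled in \cite{hall80} and \cite{bh}.

Much less is known for $d\geqslant 3$ and $n\leqslant 3d$. Brouwer \cite{brouwer} showed that Hall's bound is sharp by exhibiting a second locally $K(3d,d)$ graph, which we denote by $B(d)$. He noted that Weetman's arguments \cite{weetman-b} force a connected locally $K(9,3)$ graph to be finite, and asked whether the same holds for all locally $K(3d,d)$ graphs. Finiteness is known for strongly regular local graphs \cite{chen}, but $K(3d,d)$ is not strongly regular for $d\geqslant 3$. It fails for the local graphs $K(2d+1,d)$, $d \geqslant 3$, by \cite{weetman-a}.

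We answer Brouwer's question, and we obtain a full classification under a regularity condition. A graph is called \emph{$\mu$-regular} if the common neighbors of any two vertices at distance $2$ induce a graph whose connected components are regular.

\medskip
\noindent
{\bf Main Theorem.}\\
{\em Let $d\geqslant 3$, and let $\Gamma$ be a connected graph that is locally $K(n,d)$.
\begin{itemize}
\item If $n=3d$, then $\Gamma$ is finite, of diameter at most $10\,d\ln(2d)+4$.
\item If $n=3d$ and $\Gamma$ is $\mu$-regular, then $\Gamma$ is isomorphic to $K(4d,d)$ or $B(d)$.
\item If $2d+3\leqslant n<3d$ and $\Gamma$ is $\mu$-regular, then $\Gamma$ is isomorphic to $K(n+d,d)$.
\end{itemize}}
\medskip

The first statement has no regularity hypothesis, and none of the three assumes a group action. We do not know whether $\mu$-regularity can be dropped from the last two. The bound $2d+3$ is discussed in Remark \ref{rk-sharp}.

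The common neighbors of an edge of $\Gamma$ induce $K(n-d,d)$. In Hall's range this graph determines its underlying set, so the labels used at the two ends of the edge can be compared. For $n\leqslant 3d$ it is a perfect matching or has no edges, and the comparison is lost. Our proof of finiteness (Theorem \ref{thm-finite}) therefore passes only a number from one local graph to the next. Following Weetman \cite{weetman-b}, we study the neighbors of a vertex that are closer to a base point. The new ingredient is an isoperimetric inequality which makes the valency of this subgraph grow with the distance. The recognition results are proved in Theorem \ref{thm-recognize}, and the last section contains consequences for groups.

\section{Locally Kneser graphs}

Graphs are simple and undirected, and may be infinite. We write $x\perp y$ for adjacent vertices, $x^\perp$ for the subgraph induced on the neighbors of $x$, and $\{x,y\}^\perp$ for $x^\perp\cap y^\perp$. A graph is \emph{locally $\Delta$} if $x^\perp\cong\Delta$ for all $x$. If $u$ and $v$ are at distance $2$, then $\{u,v\}^\perp$ is their \emph{$\mu$-graph}. For a set $A$ we abbreviate $(A\setminus\{a\})\cup\{c\}$ to $A-a+c$. For $m\geqslant 2d+1$ the graph $K(m,d)$ is connected and not bipartite, and its automorphism group is $\Sym(m)$.

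Let $V$ be the space of vectors of even weight in $\mathbb{F}_2^{3d}$. Brouwer's graph $B(d)$ has vertex set $V$, and two vectors are adjacent if their sum has weight $2d$. The neighbors of $0$ are the characteristic vectors of the complements of the $d$-sets, and two of them are adjacent exactly when these $d$-sets are disjoint. So $B(d)$ is locally $K(3d,d)$. The sums of two neighbors of $0$ are the vectors in $V$ of weight at most $2d$, and every other vector of $V$ is adjacent to one of these. Hence for $d\geqslant 2$ the graph $B(d)$ has diameter $3$, whereas $K(4d,d)$ has diameter $2$.

For comparison we recall the known classifications for $n \geqslant 3d$.

\begin{theorem}
\dueto{\cite{hall87}, \cite{bh}}\label{thm-known}
Let $\Gamma$ be connected and locally $K(n,d)$.
\begin{itemize}
\item If $n\geqslant 3d+1$, then $\Gamma\cong K(n+d,d)$.
\item If $(n,d)=(6,2)$, then $\Gamma$ is one of three graphs, on $28$, $32$ and $36$ vertices.\qed
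\end{itemize}
\end{theorem}

A \emph{covering} is a homomorphism $f$ of connected graphs that maps each $x^\perp$ isomorphically onto $f(x)^\perp$. A connected graph is \emph{simply connected} if the complex obtained by filling in its triangles is. Every connected graph $\Gamma$ is covered by a simply connected graph $\tilde\Gamma$, and a covering onto a simply connected graph is an isomorphism.

\begin{lemma}\label{lem-cover}
A covering $f:\Lambda\to\Gamma$ is an isomorphism if $\Lambda$ has diameter at most $3$.
\end{lemma}

\begin{proof}
It suffices to show that $f$ is injective. Vertices at distance $1$ or $2$ have different images by definition. If $a\perp b\perp c\perp a'$ and $f(a)=f(a')$, then $f(a)\perp f(c)$. This gives $a\perp c$ inside $b^\perp$, and then $a=a'$ inside $c^\perp$.
\end{proof}

We use the following three published results. The first is Lov\'asz' form of the Kruskal--Katona theorem.

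\begin{theorem}
\dueto{\cite[Problem 13.31]{lovasz}}\label{thm-kk}
If a family of $k$-sets has $\binom{x}{k}$ members, where $x\geqslant k$ is real, then at least $\binom{x}{k-1}$ sets of size $k-1$ are contained in one of its members.\qed
\end{theorem}

The Johnson graph $J(m,d)$ is the graph on the $d$-subsets of an $m$-set in which $A$ and $B$ are adjacent if $|A\setminus B|=1$.

\begin{theorem}
\dueto{\cite[Section 9.1]{bcn}}\label{thm-johnson}
Let $2\leqslant d\leqslant m-2$. The automorphism group of $J(m,d)$ is $\Sym(m)$ if $m\neq 2d$. If $m=2d$, it is $\Sym(m)\times\mathbb{Z}_2$, the second factor being generated by complementation.\qed
\end{theorem}

The third is a special case of the connectivity bound for hypergraph matching complexes.

\begin{theorem}
\dueto{\cite{athanasiadis}}\label{thm-sc}
The graph $K(m,d)$ is simply connected for $m\geqslant 3d+2$.\qed
\end{theorem}

\section{Finiteness of locally $K(3d,d)$ graphs}

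Throughout this section $d\geqslant 3$, and $N=\binom{2d}{d}\leqslant 4^d$ is the valency of $K(3d,d)$.

\begin{theorem}\label{thm-finite}
A connected graph that is locally $K(3d,d)$ has diameter at most $10\,d\ln(2d)+4$. In particular it is finite, and for each $d$ there are only finitely many such graphs up to isomorphism.
\end{theorem}

The proof compares a lower and an upper bound for the following quantity.

\begin{definition}
Let $\HH$ be a family of $d$-subsets of a $2d$-set $W$. A $(d-1)$-subset of $W$ is \emph{full} if all $d+1$ of the $d$-subsets of $W$ containing it belong to $\HH$. A \emph{boundary pair} is a pair $(B,p)$ such that $p\in B\in\HH$ and $B\setminus\{p\}$ is not full. We denote the number of boundary pairs by $b(\HH)$.
\end{definition}

\begin{lemma}\label{lem-lower}
Suppose that $0<|\HH|<N$, and let $m$ be either $|\HH|$ or $N-|\HH|$. Then
\[ b(\HH)\geqslant \frac m2\,\ln\frac Nm. \]
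\end{lemma}

\begin{proof}
Write $m=\binom xd$ with real $x\in[d,2d]$. The function $x\mapsto\ln\binom xd$ is concave on this interval, so $\ln m\geqslant\frac{x-d}{d}\ln N$. Therefore $\ln(N/m)\leqslant(2d-x)\ln 4$. As $\ln 4<\frac32$, it is enough to prove that
\[ b(\HH)\geqslant\tfrac34\,m\,(2d-x). \]

Let $m=|\HH|$, and let $f$ be the number of full sets, so that $b(\HH)=dm-(d+1)f$. The complements of the full sets have size $d+1$, and all their $d$-subsets are complements of members of $\HH$. Theorem \ref{thm-kk} gives $f\leqslant\binom{x}{d+1}=m\,\frac{x-d}{d+1}$. Thus $b(\HH)\geqslant m(2d-x)$.

Now let $m=N-|\HH|$, and let $g$ be the number of $(d-1)$-sets that are not full. These are the $(d-1)$-subsets of the $m$ sets outside $\HH$. Hence $b(\HH)=(d+1)g-dm$, and Theorem \ref{thm-kk} gives $g\geqslant\binom{x}{d-1}=\frac{dm}{x-d+1}$. Thus
\[ b(\HH)\geqslant dm\,\frac{2d-x}{x-d+1}\geqslant\frac{d}{d+1}\,m\,(2d-x)\geqslant\tfrac34\,m\,(2d-x).\qedhere \]
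\end{proof}

\begin{lemma}\label{lem-upper}
Let $D$ be a non-empty induced subgraph of $K(3d,d)$ in which every vertex has valency at least $\delta$. Let $v$ be a vertex of $K(3d,d)$, and let $h$ be the number of neighbors of $v$ that have a neighbor in $D$. Then $h\geqslant\max\{1,\delta\}$. If $h<N$, then
\[ h-\delta\geqslant\frac{m}{4d}\,\ln\frac Nm\qquad\text{for $m=h$ and for $m=N-h$.} \]
\end{lemma}

\begin{proof}
Let $W$ be the complement of the $d$-set $v$. Let $\HH$ be the family of $d$-subsets of $W$ that contain $A\cap W$ for some $A\in D$. A set $B$ belongs to $\HH$ exactly when the neighbor $W\setminus B$ of $v$ is disjoint from a member of $D$. So $h=|\HH|\geqslant 1$.

For $U\in D$ choose a bijection $\pi:v\setminus U\to U\setminus v$. If $A\in D$ is disjoint from $U$, then $A\cap v\subseteq v\setminus U$, and
\[ A'=(A\cap W)\cup\pi(A\cap v) \]
is a member of $\HH$. The first part of $A'$ lies outside $U$ and the second inside, so $A'$ determines $A$. The sets $A'$ therefore form a subfamily $\HH_U\subseteq\HH$ with at least $\delta$ members. In particular $h\geqslant\delta$.

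We claim that each $p\in W$ occurs in at most $h-\delta$ boundary pairs. Suppose first that $p$ lies in some $U\in D$. If $p\in A'\in\HH_U$, then $p\notin A$. So $A'\setminus\{p\}$ still contains $A\cap W$, and is full. Suppose next that $p$ lies in no member of $D$, and take any $U\in D$. Then no member of $\HH_U$ contains $p$, because $A'\subseteq A\cup U$. In both cases every boundary pair $(B,p)$ has $B\in\HH\setminus\HH_U$, which proves the claim.

It follows that $b(\HH)\leqslant 2d\,(h-\delta)$. Now apply Lemma \ref{lem-lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
Let $\Gamma$ be the graph. Fix a vertex $o$, let $\Gamma_i$ be the set of vertices at distance $i$ from $o$, and let $s$ be an integer with $\Gamma_s\neq\emptyset$. For $x\in\Gamma_i$, $1\leqslant i\leqslant s$, put $D_x=x^\perp\cap\Gamma_{i-1}$. Let $\delta_i$ be the least valency that occurs in any of the graphs $D_x$ with $x\in\Gamma_i$.

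Let $1\leqslant i<s$. Choose $v\in\Gamma_{i+1}$ and $x\in D_v$ such that $x$ has valency $\delta_{i+1}$ in $D_v$. We apply Lemma \ref{lem-upper} in $x^\perp$ to $D_x$ and $v$, with $\delta=\delta_i$, and call the resulting number $h_i$. A vertex that is adjacent to $v$ and to a vertex of $D_x$ lies in $\Gamma_i$, and hence in $D_v$. Therefore
\[ \max\{1,\delta_i\}\leqslant h_i\leqslant\delta_{i+1}. \]
Moreover, any $u\in D_x$ has a common neighbor with $v$ in $x^\perp\cong K(3d,d)$. This neighbor is not in $D_x$, so $\delta_i<N$.

For $2\leqslant i\leqslant s-1$ we may thus define
\[ \alpha_i=\ln\frac{N}{\delta_i},\qquad \beta_i=\ln\frac{N}{N-\delta_i}. \]
Both are at most $\ln N\leqslant 2d\ln 2$, and at least one of them is at least $\ln 2$.

Let $2\leqslant i\leqslant s-2$, so that $h_i<N$. Put $\alpha=\ln(N/h_i)\geqslant\alpha_{i+1}$. Lemma \ref{lem-upper} gives $\delta_i\leqslant h_i(1-\frac{\alpha}{4d})$, whence
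\[ \alpha_i\geqslant\Bigl(1+\frac1{4d}\Bigr)\alpha\geqslant e^{1/(5d)}\,\alpha_{i+1}. \]
Similarly put $\beta=\ln(N/(N-h_i))\leqslant\beta_{i+1}$ and $t=\frac{\beta}{4d}$. The lemma gives $N-\delta_i\geqslant(N-h_i)(1+t)$. Since $t<\frac25$, we have $\ln(1+t)\geqslant t-\frac12t^2\geqslant\frac45t$, whence
\[ \beta_i\leqslant\Bigl(1-\frac1{5d}\Bigr)\beta\leqslant e^{-1/(5d)}\,\beta_{i+1}. \]
Consequently at most $1+5d\ln(2d)$ of the $\alpha_i$ lie in the interval $[\ln 2,\,2d\ln 2]$, and the same holds for the $\beta_i$. This yields $s-2\leqslant 2+10\,d\ln(2d)$. The remaining statements follow because $\Gamma$ has valency $\binom{3d}{d}$.
\end{proof}

\section{Local recognition of $K(n+d,d)$ and $B(d)$}

\subsection{Straight and twisted edges}

Let $\Gamma$ be connected and locally $K(n,d)$, and put $r=n-2d$. For each vertex $x$ fix an $n$-set $\Omega_x$ and an isomorphism $y\mapsto y_x$ from $x^\perp$ to the Kneser graph on the $d$-subsets of $\Omega_x$. For an edge $xy$ put $\Omega_{xy}=\Omega_x\setminus y_x$. Then $z\mapsto z_x$ is a bijection from $\{x,y\}^\perp$ to the $d$-subsets of the $(d+r)$-set $\Omega_{xy}$.

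If $u,v\in x^\perp$ are at distance $2$, then the valency of $x$ in their $\mu$-graph is
\begin{equation}\label{eq-valency}
\binom{d+r-|u_x\setminus v_x|}{d}.
\end{equation}
In $K(n+d,d)$ we have $|u_x\setminus v_x|=|u\setminus v|$, and in $B(d)$ this number is half the weight of $u+v$. So both graphs are $\mu$-regular.

For the rest of this section we assume that $3\leqslant r\leqslant d$ and that $\Gamma$ is $\mu$-regular. The number \eqref{eq-valency} determines $|u_x\setminus v_x|$ whenever it is not zero. Hence, for every edge $xy$, the correspondence $z_x\mapsto z_y$ is an isomorphism of Johnson graphs. By Theorem \ref{thm-johnson} there is a unique bijection $\varphi_{xy}:\Omega_{xy}\to\Omega_{yx}$ such that exactly one of the following holds.
\begin{itemize}
\item $z_y=\varphi_{xy}(z_x)$ for all $z\in\{x,y\}^\perp$. We call the edge $xy$ \emph{straight}.
\item $r=d$ and $z_y=\Omega_{yx}\setminus\varphi_{xy}(z_x)$ for all $z\in\{x,y\}^\perp$. We call the edge $xy$ \emph{twisted}.
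\end{itemize}
In both cases $\varphi_{yx}=\varphi_{xy}^{-1}$. The next lemma will determine the components of $\mu$-graphs that have the largest valency.

\begin{lemma}\label{lem-family}
Let $M$ be a non-empty connected induced subgraph of the Kneser graph on the $d$-subsets of an $n$-set $\Omega$. Suppose that each $A\in M$ comes with a point $p_A\notin A$ and is of one of two kinds.
\begin{itemize}
\item \emph{Straight:} a $d$-set disjoint from $A$ lies in $M$ if and only if it misses $p_A$.
\item \emph{Twisted:} $r=d$, and a $d$-set disjoint from $A$ lies in $M$ if and only if it contains $p_A$.
\end{itemize}
Then all members of $M$ are of the same kind. If they are straight, then $p_A=p$ does not depend on $A$, and $M$ consists of all $d$-sets missing $p$. If they are twisted, then for each $A\in M$ the point $p_B$ is the same for all neighbors $B$ of $A$ in $M$.
\end{lemma}

\begin{proof}
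Fix $A\in M$. For $c\in\Omega\setminus A$ put
\[ F(c)=\{a\in A: A-a+c\notin M\}. \]
For a neighbor $B$ of $A$ in $M$ put $R_B=\Omega\setminus(A\cup B)$. If $A$ is straight, the sets $R_B$ are the $r$-subsets of $\Omega\setminus A$ that contain $p_A$. If $A$ is twisted, they are the $d$-subsets of a set of size $2d-1$, namely of $S=\Omega\setminus(A\cup\{p_A\})$. In either case any two of them meet.

Let $c\in R_B$. Then $A$ and all the sets $A-a+c$ are disjoint from $B$. If $B$ is twisted, then $p_B\in A$ and $F(c)=\{p_B\}$. If $B$ is straight, then $p_B\in R_B$, and $F(c)$ equals $A$ for $c=p_B$ and is empty otherwise. Comparing two neighbors $B,B'$ at a point of $R_B\cap R_{B'}$, we see that they are of the same kind, and that $p_B=p_{B'}$ if they are twisted.

Suppose that the neighbors of $A$ are straight. Then the set $Z=\{c:F(c)=A\}$ meets each $R_B$ in the single point $p_B$. With $S$ defined as above, observe that for $2\leqslant k<|S|$ the $k$-subsets of $S$ cannot all meet $Z$ in exactly one point. Indeed, exchanging one point for another would show that $S\subseteq Z$ or $S\cap Z=\emptyset$. With $k=d$ this observation shows that $A$ is not twisted. With $k=r-1\geqslant 2$ it then shows that $p_A\in Z$, so that $p_B=p_A$ for every neighbor $B$.

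Thus a member of $M$ with a straight neighbor is itself straight and has the same point. As $M$ is connected, either all members are twisted, or all are straight with a common point $p$. In the second case $M$ is a union of components of the Kneser graph on $\Omega\setminus\{p\}$, and that graph is connected.
\end{proof}

We apply the lemma as follows. Take an edge $ux$ and points $a\in u_x$, $c\in\Omega_{xu}$. Let $v$ be the neighbor of $x$ with $v_x=u_x-a+c$, and let $M$ be the component of the $\mu$-graph $\{u,v\}^\perp$ that contains $x$. By \eqref{eq-valency}, for every $y\in M$ there are $a_y\in u_y$ and $c_y\in\Omega_{yu}$ with $v_y=u_y-a_y+c_y$. Put
\begin{equation}\label{eq-point}
p_y=\varphi_{yu}(c_y)\in\Omega_u\setminus y_u.
\end{equation}
A vertex $z\in\{u,y\}^\perp$ lies in $M$ if and only if $c_y\notin z_y$. This condition means $p_y\notin z_u$ if the edge $uy$ is straight, and $p_y\in z_u$ if it is twisted. So Lemma \ref{lem-family} applies to $M$ as a subgraph of $u^\perp$, and the kind of $y$ is the kind of the edge $uy$.

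\begin{proposition}\label{prop-kind}
Either all edges of $\Gamma$ are straight or all are twisted.
\end{proposition}

\begin{proof}
Given a triangle $u,x,y$, choose $c\notin u_x\cup y_x$ in the construction above. Then $x,y\in M$, so $ux$ and $uy$ are of the same kind. The claim follows because $\Gamma$ and its local graphs are connected.
\end{proof}

\subsection{Recognition results}

\begin{theorem}\label{thm-recognize}
Let $2d+3\leqslant n\leqslant 3d$, and let $\Gamma$ be a connected $\mu$-regular graph that is locally $K(n,d)$. Then $\Gamma\cong K(n+d,d)$, or $n=3d$ and $\Gamma\cong B(d)$.
\end{theorem}

The two cases of Proposition \ref{prop-kind} are treated in the next two propositions. In each case we attach a set to every vertex and extend the maps $\varphi_{xy}$ to bijections between these sets, with $\varphi_{yx}=\varphi_{xy}^{-1}$, so that the composite around every triangle is the identity. On the simply connected cover $\tilde\Gamma$ the composite around every closed walk is then the identity. There the bijections identify all the sets with a single one.

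\begin{proposition}\label{prop-straight}
If all edges are straight, then $\Gamma\cong K(n+d,d)$.
\end{proposition}

\begin{proof}
In the notation of \eqref{eq-point}, adjacent vertices $y,z\in M$ satisfy $a_z=\varphi_{yz}(a_y)$ and $c_z=\varphi_{yz}(c_y)$. By Lemma \ref{lem-family} the point $p_y$ is constant on $M$. Hence for every triangle $u,x,y$ we have
\begin{equation}\label{eq-flat}
\varphi_{yu}\varphi_{xy}(c)=\varphi_{xu}(c)\qquad\text{for all } c\in\Omega_x\setminus(u_x\cup y_x).
\end{equation}

Fix $u$. A \emph{section} on a subgraph $U$ of $u^\perp$ is a choice of points $\sigma(y)\in u_y$, $y\in U$, such that $\sigma(z)=\varphi_{yz}(\sigma(y))$ for every edge $yz$ of $U$. If $U$ is connected, a section is determined by any one of its values. For $p\in\Omega_u$ let $U_p$ be the subgraph induced on the vertices $y\in u^\perp$ with $p\notin y_u$.

Let $x\in U_p$ and $a\in u_x$. For $c=\varphi_{ux}(p)$, Lemma \ref{lem-family} gives $M=U_p$. So $y\mapsto a_y$ is a section $\sigma_p$ on $U_p$ with the prescribed value $a$ at $x$. We extend it to $u^\perp$. The intersection of two of the graphs $U_q$ is a copy of $K(n-2,d)$, which is connected as $r\geqslant 3$. So for each $q$ there is a unique section $\sigma_q$ on $U_q$ that agrees with $\sigma_p$ on $U_p\cap U_q$. Two of these, $\sigma_q$ and $\sigma_{q'}$, agree on the non-empty set $U_p\cap U_q\cap U_{q'}$, and hence on all of $U_q\cap U_{q'}$. Every edge of $u^\perp$ lies in some $U_q$, so the $\sigma_q$ combine to a section on $u^\perp$.

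Let $I_u$ be the set of sections on $u^\perp$. We have shown that evaluation at any $x\in u^\perp$ is a bijection $I_u\to u_x$. Attach to $u$ the $(n+d)$-set $\Omega_u\sqcup I_u$. Extend $\varphi_{xy}$ to a bijection $\Omega_x\sqcup I_x\to\Omega_y\sqcup I_y$ by the evaluation $I_x\to x_y$ and the inverse of the evaluation $I_y\to y_x$. For a triangle $x,y,z$ the composite $\varphi_{zx}\varphi_{yz}\varphi_{xy}$ acts on $I_x$ by
\[ \sigma\mapsto\sigma(y)\mapsto\sigma(z)\mapsto\sigma. \]
The same computation for $I_y$ and $I_z$ shows that it fixes $y_x$ and $z_x$ pointwise. It fixes the remaining points by \eqref{eq-flat}.

On $\tilde\Gamma$ we may therefore identify all the sets $\Omega_x\sqcup I_x$. Then $y_x=I_y$ for every edge $xy$, so $x\mapsto I_x$ is a covering $\tilde\Gamma\to K(n+d,d)$. By Theorem \ref{thm-sc} it is an isomorphism. In particular $\tilde\Gamma$ has diameter $2$, and Lemma \ref{lem-cover} gives $\Gamma\cong\tilde\Gamma$.
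\end{proof}

For twisted edges we need a presentation of $V$ that is due to Brouwer. We include a proof. Its first half is taken from \cite{brouwer}.

\begin{lemma}
\dueto{\cite{brouwer}}\label{lem-group}
Let $\Omega$ be a $3d$-set. Let $H$ be the group with generators $g_A$, one for each $d$-subset $A$ of $\Omega$, and relations $g_A^2=1$ and $g_Ag_Bg_C=1$ for all ordered partitions $\Omega=A\sqcup B\sqcup C$. Sending $g_A$ to the characteristic vector of $\Omega\setminus A$ defines an isomorphism $H\to V$.
\end{lemma}

\begin{proof}
The map is a well-defined surjection, so it suffices to show that $|H|\leqslant 2^{3d-1}$. Write two given $d$-sets as $E\cup R$ and $E\cup S$, where $E$ is their intersection. Complete $E,R,S$ to a partition of $\Omega$ by sets $E',E'',T$ with $|E'|=|E''|=|E|$ and $|T|=|R|$. Then
\[ g_{E\cup R}\,g_{E\cup S}=(g_{E'\cup S}\,g_{E''\cup T})(g_{E''\cup T}\,g_{E'\cup R})=g_{E'\cup S}\,g_{E'\cup R}. \]
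Passing in the same way from $E'$ to $E''$ and from $E''$ back to $E$, we arrive at $g_{E\cup S}\,g_{E\cup R}$. So $H$ is elementary abelian.

For distinct points $a,b$ consider $t_{ab}=g_{E\cup\{a\}}\,g_{E\cup\{b\}}$, where $E$ is a $(d-1)$-set missing $a$ and $b$. By the displayed formula this element does not change when $E$ is replaced by a disjoint such set. As $K(3d-2,d-1)$ is connected, it does not depend on $E$. Hence $t_{ab}t_{bc}=t_{ac}$, and the $t_{ab}$ generate a subgroup of order at most $2^{3d-1}$. This subgroup contains every product $g_Bg_C$, and therefore every $g_A$.
\end{proof}

\begin{proposition}\label{prop-twisted}
If all edges are twisted, then $\Gamma\cong B(d)$.
\end{proposition}

\begin{proof}
Here $n=3d$, so a triangle $u,x,y$ has a unique common neighbor $w$, and $\Omega_x=u_x\sqcup y_x\sqcup w_x$. The map $\varphi_{xy}$ sends $u_x$ to $w_y$ and $w_x$ to $u_y$. Likewise $\varphi_{yu}$ sends $w_y$ to $x_u$. So $\varphi_{yu}\varphi_{xy}$ restricts to a bijection $u_x\to x_u$.

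We claim that this bijection does not depend on $y\in\{u,x\}^\perp$. Let $a\in u_x$ and $c\in w_x$, and let $v_x=u_x-a+c$. Then
\[ v_y=\varphi_{xy}(w_x-c+a)=u_y-\varphi_{xy}(c)+\varphi_{xy}(a), \]
so the point \eqref{eq-point} is $p_y=\varphi_{yu}\varphi_{xy}(a)$. By Lemma \ref{lem-family} it is the same for all $y\in\{u,x\}^\perp$ with $c\notin y_x$. Two $d$-subsets of the $2d$-set $\Omega_{xu}$ miss a common point $c$ unless they are complementary, and complementary ones can be compared through a third. This proves the claim.

Use this bijection to extend $\varphi_{xu}$ to a map $\Omega_x\to\Omega_u$. The extensions of $\varphi_{xu}$ and $\varphi_{ux}$ are inverse to each other. Around the triangle $x,y,u$ the three parts of $\Omega_x$ move as follows:
\[ u_x\to w_y\to x_u\to u_x,\qquad y_x\to x_y\to w_u\to y_x,\qquad w_x\to u_y\to y_u\to w_x. \]
In each chain exactly one arrow belongs to an extension, and by definition it is inverse to the composite of the other two. So the composite around the triangle is the identity.

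On $\tilde\Gamma$ we may therefore identify all the sets $\Omega_x$ with one set $\Omega$. Then $y_x=x_y$, so every edge is labeled by a $d$-subset of $\Omega$. As the edges are twisted, the three labels on a triangle partition $\Omega$. Let $g_A$ move each vertex along the unique edge with label $A$ at that vertex. These permutations satisfy the relations of Lemma \ref{lem-group}, so they define an action of $V$ on the vertices of $\tilde\Gamma$. For a fixed vertex $o$ the map $g\mapsto g(o)$ is a covering $B(d)\to\tilde\Gamma$. Since $\tilde\Gamma$ is simply connected, it is an isomorphism. Thus $\tilde\Gamma$ has diameter $3$, and Lemma \ref{lem-cover} gives $\Gamma\cong\tilde\Gamma$.
\end{proof}

\section{Applications to groups}

The $d$-subsets of a $4d$-set correspond to a conjugacy class of subgroups $\Sym(d)$ of $\Sym(4d)$, and $K(4d,d)$ is the graph in which two of these subgroups are adjacent if they commute. Theorem \ref{thm-finite} shows that this local pattern of commutation already forces finiteness.

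\begin{corollary}
Let $d\geqslant 3$, and let $G$ be a group generated by a conjugacy class $X$ of finite subgroups. If the commuting graph on $X$ is connected and locally $K(3d,d)$, then $G$ is finite.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-finite} the class $X$ is finite. So $G$ is generated by a finite set of elements of finite order that is closed under conjugation. Such a group is finite by Dicman's lemma \cite[14.5.7]{robinson}.
\end{proof}

The regularity condition in Theorem \ref{thm-recognize} follows from local symmetry. Call a group $G$ of automorphisms of a locally $K(n,d)$ graph \emph{locally alternating} if every vertex stabilizer $G_x$ induces at least $\Alt(\Omega_x)$ on $x^\perp$.

\begin{lemma}\label{lem-symmetric}
Let $d\geqslant 3$, $n\geqslant 2d+1$ and $n-d\neq 6$. A locally $K(n,d)$ graph with a locally alternating group of automorphisms is $\mu$-regular.
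\end{lemma}

\begin{proof}
For an edge $xy$, the group $G_x\cap G_y$ induces the full symmetric group on each of $\Omega_{xy}$ and $\Omega_{yx}$. Both actions have the same kernel as the action on $\{x,y\}^\perp$. Since $n-d\neq 6$, the resulting isomorphism of symmetric groups is induced by a bijection $\psi:\Omega_{xy}\to\Omega_{yx}$. For $z\in\{x,y\}^\perp$ the sets $z_y$ and $\psi(z_x)$ have the same stabilizer, so they are equal or complementary. By transitivity the same alternative holds for all $z$. Hence $|u_x\setminus v_x|=|u_y\setminus v_y|$ for all $u,v\in\{x,y\}^\perp$, and \eqref{eq-valency} gives the claim.
\end{proof}

\begin{theorem}
Let $d\geqslant 4$, and let $G$ be a locally alternating group of automorphisms of a connected locally $K(3d,d)$ graph. Then $G$ is isomorphic to one of
\[ \Alt(4d),\qquad \Sym(4d),\qquad V\rtimes\Alt(3d),\qquad V\rtimes\Sym(3d). \]
\end{theorem}

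\begin{proof}
By Lemma \ref{lem-symmetric} and Theorem \ref{thm-recognize} the graph is $K(4d,d)$ or $B(d)$.

In the first case $G\leqslant\Sym(4d)$ and $G_x\leqslant\Sym(d)\times\Sym(3d)$. The subgroup $G_x\cap\Sym(3d)$ has index at most $d!$ in $G_x$, so it is not trivial. It is normalized by $\Alt(3d)$, and hence contains $\Alt(3d)$. As $x$ is arbitrary, $G$ contains all $3$-cycles.

In the second case, the extended maps $\varphi_{xy}:\Omega_x\to\Omega_y$ of Proposition \ref{prop-twisted} are determined by the graph. So an automorphism that fixes $x$ and all its neighbors does the same for each $y\in x^\perp$, and is trivial. The full automorphism group is therefore $V\rtimes\Sym(3d)$. The group $G$ contains $\Alt(3d)$ and all its conjugates under translations. Hence it contains the translations by $x+g(x)$ for $x\in V$ and $g\in\Alt(3d)$, and these generate $V$.
\end{proof}

\begin{remark}\label{rk-sharp}
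The bound $n\geqslant 2d+3$ in Theorem \ref{thm-recognize} cannot be lowered in general. Brouwer \cite{brouwer} describes a vertex-transitive locally $K(8,3)$ graph on $1632$ vertices whose vertex stabilizer induces $\Sym(8)$. It is $\mu$-regular by Lemma \ref{lem-symmetric}. For every $d\geqslant 3$, Jiang \cite{jiang} constructs a connected double cover of $K(3d+1,d)$ that is locally $K(2d+1,d)$. It is $\mu$-regular because the numbers $|u_x\setminus v_x|$ in \eqref{eq-valency} can be read off in $K(3d+1,d)$.
\end{remark}

\end{document}
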